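# Euler classes, Mennicke symbols and $\mathrm K_1$-stability of singular real affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a reduced real affine algebra of dimension $d\ge2$, with arbitrary singularities, and let $M$ be its space of real points. We show that: (1) the Euler class group $\mathrm E^d(A)$ is the direct sum of a $\mathbb Q$-vector space and $H^d(M,\mathbb Z)$, and the weak Euler class group is the Levine–Weibel Chow group of zero cycles; (2) the kernel of $\mathrm{WMS}_{d+1}(A)\to\mathrm{MS}_{d+1}(A)$ is $2H^d(M,\mathbb Z)$; (3) the kernel of $\mathrm{SL}_{d+1}(A)/\mathrm E_{d+1}(A)\to\mathrm{SK}_1(A)$ is the cokernel of a map $\mathrm K_2(d+2,A)\to H^d(M,\mathbb Z)$. As an application we obtain a splitting criterion for projective modules of rank $d$.

## 1. Introduction

Throughout, $A$ is a reduced real affine algebra of dimension $d\ge2$, $X=\operatorname{Spec}A$, and $M=X(\mathbb R)$ has the Euclidean topology. Banerjee [Ba] proved three comparison theorems under a condition **P**: either $M$ is empty, or the real maximal ideals intersect in an ideal of positive height. This forces $\dim M<d$. We remove the condition and show that all three comparisons are governed by the groups
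$$H=H^d(M,\mathbb Z),\qquad H_L=H^d(M,\mathbb Z(L)).$$
Here $L$ is a projective $A$-module of rank one, and $\mathbb Z(L)$ is the orientation sheaf of the associated real line bundle. These groups vanish under **P**.

### 1.1. Zero cycles and projective modules

For smooth real affine varieties, Chow groups of zero cycles and Euler class groups were computed in [CS], [BS1] and [BDM], and compared with singular cohomology in [MS]. The isomorphism $\mathrm E^d_0(A)\cong\mathrm{CH}_0(X)$ for smooth $X$ is due to Bhatwadekar–Sridharan [BS1]. Asok–Fasel [AF] extended it to infinite fields of characteristic different from $2$. Singular varieties over algebraically closed fields were treated by Krishna [Kr]. The following is [Ba, Question 1.2], which is answered there under **P**.

**Question 1.1.** Is $\mathrm E_0^d(A)\to\mathrm{CH}_0(X)$ bijective for every $A$?

We answer it by computing both groups. Let $V$ be the part of $\mathrm F^d\mathrm K_0(A_{\mathbb C})\cong\mathrm{CH}_0(X_{\mathbb C})$ fixed by complex conjugation. It is a $\mathbb Q$-vector space by [Kr].

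**Theorem 1.2.** *There are canonical isomorphisms*
$$\mathrm E^d(A,L)\cong V\oplus H_L,\qquad \mathrm E_0^d(A,L)\cong\mathrm{CH}_0(X)\cong V\oplus H^d(M,\mathbb Z/2).$$
*The kernel of $\mathrm E^d(A,L)\twoheadrightarrow\mathrm{CH}_0(X)$ is $2H_L$. In particular, this map is an isomorphism if and only if $2H_L=0$.*

The proof has two steps. We first identify the quotient of $\mathrm E^d(A,L)$ by its complex points with $H_L$. We then identify the subgroup generated by the complex points with $V$. The second step adapts the divisibility argument of [Mu] and [Ba] and the Riemann–Roch argument of [DM].

**Corollary 1.3.** *A projective $A$-module $P$ of rank $d$ has a unimodular element if and only if $P\otimes_{\mathbb R}\mathbb C$ has one and the real vector bundle $P_M$ has a nowhere vanishing continuous section.*

### 1.2. Mennicke symbols

Van der Kallen [K1] identified $\mathrm{Um}_{d+1}(A)/\mathrm E_{d+1}(A)$ with the universal weak Mennicke group $\mathrm{WMS}_{d+1}(A)$. Its group law is called *nice* if the surjection onto the universal Mennicke group $\mathrm{MS}_{d+1}(A)$ is bijective. Niceness holds under **P** [Ba]. For smooth real algebras these groups were studied by Fasel [Fa] and computed by Das–Tikader–Zinna [DTZ1].

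**Theorem 1.4.** *There is a divisible group $W^+$ such that*
$$\mathrm{WMS}_{d+1}(A)\cong W^+\oplus H,\qquad \mathrm{MS}_{d+1}(A)\cong W^+\oplus H/2H,$$
*compatibly with the canonical surjection. Thus the group law is nice if and only if $2H=0$.*

### 1.3. Stability for $\mathrm K_1$

Vaserstein's bound for injective stability is $d+2$ [Va]. Rao–van der Kallen [RK] lowered it to $d+1$ for nonsingular affine algebras over perfect $C_1$-fields. The same bound is obtained in [Ba] for regular domains satisfying **P**, which necessarily have no real points. Both proofs need regularity to pass from "homotopic to the identity" to "elementary". Our result has no hypothesis on singularities or on real points.

**Theorem 1.5.** *There is an exact sequence*
$$\mathrm K_2(d+2,A)\xrightarrow{\ \mathrm w\ }H\xrightarrow{\ \rho\ }\frac{\mathrm{SL}_{d+1}(A)}{\mathrm E_{d+1}(A)}\longrightarrow\mathrm{SK}_1(A)\longrightarrow1 .$$
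*In particular, $\mathrm{SL}_{d+1}(A)/\mathrm E_{d+1}(A)\cong\mathrm{SK}_1(A)$ whenever $H=0$. This includes all $A$ satisfying* **P**, *and hence all reduced complex affine algebras of dimension $d$.*

Here $\mathrm K_2(d+2,A)$ is the kernel of the map from the Steinberg group $\mathrm{St}_{d+2}(A)$ to $\mathrm E_{d+2}(A)$. This term cannot be replaced by a topological invariant of $M$ (Example 5.4).

The recent work [BFL] studies cancellation for smooth varieties with cohomologically small real locus, and for normal varieties with few real points. We do not treat those questions, nor the relative and symplectic statements of [Ba].

### 1.4. Notations

Let $X_{\rm reg}$ be the open set where $X$ is smooth of dimension $d$. Its complement $X_{\rm sing}$ has dimension less than $d$. Put $M_{\rm reg}=M\cap X_{\rm reg}$. A closed point is *real* or *complex* according to its residue field. We fix generators $y=(y_1,\dots,y_N)$ of $A$, so that $M\subset\mathbb R^N$.

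Elements of a projective module are viewed as sections, and $Z(f)$ is the zero scheme of $f$. Norms of sections come from a split embedding in a free module. An ideal is *regular* if it defines a reduced finite subscheme of $X_{\rm reg}$, possibly empty. Real points are allowed. A section $f$ of a module of rank $d$ is *regular* if the ideal of $Z(f)$ is regular. We put $F=(L\oplus A^{d-1})^*$.

## 2. Preliminaries

### 2.1. General position

**Lemma 2.1.** *Let $f,s_1,\dots,s_k$ be sections of a projective module of rank $r$, and let $U$ be the open set where the $s_i$ generate it. For Zariski general $\lambda\in\mathbb R^k$, put $Z=Z(f+\sum\lambda_is_i)\cap U$. Then $Z\cap X_{\rm reg}$ is empty or smooth of pure dimension $d-r$, and $\dim (Z\cap X_{\rm sing})\le d-1-r$. The same holds on $X_{\mathbb C}$, still with real $\lambda$.*

*Proof.* The universal zero scheme in $U\times\mathbb A^k$ is an affine bundle over $U$ of relative dimension $k-r$. Apply generic smoothness and the theorem on fibre dimension to its projection to $\mathbb A^k$. ∎

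For example, if $f\in A^d$ and $(f,a)$ is unimodular, then $f+a\lambda$ is regular for general $\lambda\in\mathbb R^d$.

### 2.2. Euler class groups

The group $\mathrm E^d(A,L)$ of [BS2] is generated by pairs $(J,\omega)$. Here $J$ has height $d$, and $\omega$ is a surjection $(L\oplus A^{d-1})\otimes A/J\to J/J^2$, taken up to automorphisms of determinant one. Pairs add over comaximal ideals. A pair is set to zero if it is *global*, that is, if $\omega$ lifts to a surjection $L\oplus A^{d-1}\to J$. Forgetting $\omega$ gives $\mathrm E_0^d(A,L)$. We omit $L$ when $L=A$.

We use three results of [BS2].

- **(E1)** A pair with class zero is global (Theorem 4.2).
- **(E2)** Changing $\omega$ by an automorphism whose determinant is a square does not change the class (Lemma 5.4).
- **(E3)** Let $P$ have rank $d$, and fix $\det P\cong L$. All surjections from $P$ onto ideals of height $d$ induce the same class $e(P)$. It vanishes if and only if $P$ has a unimodular element (§4 and Corollary 4.4).

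A regular $f\in F$ orients each of its zeros $p$. We write $(p,f)$ for this oriented point and put $z(f)=\sum_{p\in Z(f)}(p,f)$. Let $\iota$ be the involution of $\mathrm E^d(A,L)$ that changes the sign of the last coordinate. Part (1) of the next lemma is standard; compare [GK].

**Lemma 2.2.**

1. *The group $\mathrm E^d(A,L)$ is presented by the oriented points of $X_{\rm reg}$ and the relations $z(f)=0$ for regular $f\in F$. Every element is a single pair $(J,\omega)$ with $J$ regular.*
2. *We have $\mathrm E_0^d(A,L)=\operatorname{coker}(1-\iota)$. If $J$ has no real point, the class of $(J,\omega)$ is independent of $\omega$.*

*Proof.* (1) Given any $(J,\omega)$, lift $\omega$ to $F$ and perturb the lift by generators of $J^2F$. Lemma 2.1 gives a residual pair $(I,\omega')$ whose union with $(J,\omega)$ is global. Here $I$ is regular and avoids $Z(J)$ and any prescribed finite set. So the presented group maps onto $\mathrm E^d(A,L)$. Taking residuals once or twice writes each of its elements as a single regular pair. Injectivity then follows from (E1).

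(2) Every unit of a finite local $\mathbb R$-algebra is plus or minus a square, and it is a square if the residue field is $\mathbb C$. Apply (E2). ∎

### 2.3. Chow groups

A *Cartier curve* is a purely one-dimensional closed subscheme $C\subset X$ that meets $X_{\rm sing}$ in finitely many points and is defined at those points by regular sequences, necessarily of length $d-1$. The group $\mathrm{CH}_0(X)$ is the group of zero cycles on $X_{\rm reg}$ modulo divisors of invertible rational functions on such curves that are units along $C\cap X_{\rm sing}$. See [LW] and [Le, §1].

Complete intersection zero cycles vanish in $\mathrm{CH}_0(X)$, and $p\mapsto[A/p]$ defines a map $\mathrm{CH}_0(X)\to\mathrm K_0(A)$ [LW, §2]. Lemma 2.2 therefore gives the canonical surjection $\mathrm E_0^d(A)\to\mathrm{CH}_0(X)$.

**Theorem 2.3** (Levine, Krishna; [Kr, Corollary 1.5]). *The subgroup $\mathrm F^d\mathrm K_0(A_{\mathbb C})$ of $\mathrm K_0(A_{\mathbb C})$ generated by the smooth points of height $d$ is uniquely divisible.*

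**Theorem 2.4** (Boratyński, Murthy; [Mu, Theorem 2.2]). *Let $J$ be regular, and let $a_1,\dots,a_d\in J$ give a basis of $J/J^2$. Then $(a_1,\dots,a_{d-1})+J^{(d-1)!}$ is a quotient of a projective module $P$ of rank $d$ with $[P]-[A^d]=-[A/J]$ in $\mathrm K_0(A)$.*

The Koszul complex of a regular $f\in F$ has class zero, because $F$ has a free summand. Hence $(p,\omega)\mapsto[A/p]$ defines a map $\mathrm E^d(A,L)\to\mathrm K_0(A)$. Base change gives
$$\kappa:\mathrm E^d(A,L)\to V,\qquad \kappa\circ\iota=\kappa.$$

### 2.4. The real locus

We use standard semialgebraic geometry from [BCR, Chapters 2 and 9]. For large $R$, the inclusion of $M_R=M\cap\{|y|\le R\}$ in $M$ is a homotopy equivalence. The set $M_R$ has a finite triangulation of dimension at most $d$ whose open $d$-simplices are open in $M_{\rm reg}$. Thus $H_L$ is generated by the classes of finitely many points of $M_{\rm reg}$, and $H_L/2H_L=H^d(M,\mathbb Z/2)$.

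For an oriented real point $(p,f)$, the Thom class of $F_M$ pulls back under $f$ to a generator of $H^d(M,M\setminus p;\mathbb Z(L))$. Let $\operatorname{cl}(p,f)$ be its image in $H_L$, and put $\operatorname{cl}=0$ on complex points. For regular $f$, the class $\operatorname{cl}z(f)$ is the Euler class of $F_M$, which is zero. We obtain a surjection
$$\operatorname{cl}:\mathrm E^d(A,L)\to H_L,\qquad \operatorname{cl}\circ\,\iota=-\operatorname{cl}.$$

### 2.5. Unimodular rows and Mennicke symbols

Let $B$ be a commutative ring and $n\ge3$.

- **(U1)** The group $\mathrm E_n(B)$ is normal in $\mathrm{GL}_n(B)$. It contains $I+z^tv$ whenever $v$ is a unimodular row and $vz^t=0$ [S2].
- **(U2)** A unimodular row $(x_1,\dots,x_n,x_{n+1}^{n!})$ is a row of a matrix of determinant one [S1].
- **(U3)** Let $B$ be smooth over $\mathbb R$, and let $T$ be a finite set of variables. Then $\sigma(T)\in\sigma(0)\mathrm E_n(B[T])$ for all $\sigma\in\mathrm{GL}_n(B[T])$ [Vo]. Projective $B[T]$-modules are extended [Li], so it follows that $v(T)\in v(0)\mathrm E_n(B[T])$ for all $v\in\mathrm{Um}_n(B[T])$.

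Write $W=\mathrm{Um}_{d+1}(A)/\mathrm E_{d+1}(A)$ additively. Let $[f,a]$ denote the class of $(f,a)$, where $f\in A^d$. It depends on $a$ only modulo $f$. By [K1, Lemma 3.5] and [K2, §3], the following hold whenever the rows involved are unimodular.

- **(W1)** $[f,a]+[f,1-a]=[f,a(1-a)]$.
- **(W2)** $[f,a]+[f,b^2]=[f,ab^2]$.
- **(W3)** Any two classes can be written as $[f,a]$ and $[f,1-a]$.

In (W3) we may take $f$ regular, by adding multiples of $a(1-a)$ to its entries.

## 3. Zero cycles and projective modules

Let $D\subset\mathrm E^d(A,L)$ be the subgroup generated by the complex points of $X_{\rm reg}$. It is fixed pointwise by $\iota$. We first prove that $D=\ker(\operatorname{cl})$.

**Lemma 3.1.** *Suppose that $f\in F$ has finitely many real zeros, all of them nondegenerate and in $M_{\rm reg}$. Then the sum of these oriented zeros lies in $D$.*

*Proof.* Let $J$ be the ideal of these points, and let the $s_i$ generate $J^2F$. The function $\sum|s_i|/|f|$, extended by zero, is continuous and semialgebraic on $M$. It is therefore bounded by $c(1+|y|^2)^k$ for some $c$ and $k$ [BCR, Proposition 2.6.2]. For small general $\lambda$, the section $(1+|y|^2)^kf+\sum\lambda_is_i$ is regular and has the same real zeros as $f$. Their orientations change by positive factors. Its relation in Lemma 2.2 proves the claim. ∎

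**Lemma 3.2.** *Every oriented point of an unbounded connected component $\Omega$ of $M_{\rm reg}$ lies in $D$.*

*Proof.* Whether a real point lies in $D$ is independent of its orientation. We first show that this property is locally constant.

Let $p\in M_{\rm reg}$, and take $p$ as the origin. Near $p$, the set $M$ is the graph of a smooth map $\psi$ over $T_pM$. Write a nearby point $q\ne p$ as $\gamma(s_0)$, where $\gamma(s)=(su,\psi(su))$ and $|u|=1$. Let $l_1,\dots,l_{d-1}$ be linear forms in the tangent coordinates that cut out $\mathbb Ru$. Choose $\ell\in L^*$ with $\ell(p)\neq0$, and put
$$f=(l_1\ell,\ l_2,\dots,l_{d-1},\ \langle y,y-q\rangle).$$
The real zeros of $f$ satisfy $|y|\le|q|$, so for small $q$ they lie on $\gamma$. On this part of $\gamma$,
$$\frac{d^2}{ds^2}\langle\gamma,\gamma-q\rangle=2|\gamma'|^2+\langle\gamma'',2\gamma-q\rangle\ge2-O(|q|)>0,$$
uniformly in $u$. Thus $p$ and $q$ are the only real zeros, and both are nondegenerate. Lemma 3.1 gives local constancy.

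It remains to find one point of $\Omega$ that lies in $D$. By curve selection, some integral curve $C_0\subset X$ has a real half-branch going to infinity inside $\Omega$. Take a general $g\in L^*\oplus A^{d-2}$ vanishing on $C_0$. By Lemma 2.1, $C=Z(g)$ has dimension one, and it agrees with $C_0$ at the generic point of $C_0$.

Let $\bar C$ be the smooth completion of the normalization of the one-dimensional part of $C_{\rm red}$. Choose a local parameter $t_x$ at each point $x$ at infinity, so that our half-branch is $t_{x_0}>0$. For large $k$, Riemann–Roch gives a function $h$ in the conductor with leading term $t_{x_0}^{-2k-1}$ at $x_0$ and leading term $-t_x^{-2k}$ at every other point at infinity. Since it lies in the conductor, $h$ comes from $A$.

Now $h$ tends to $+\infty$ along our half-branch and to $-\infty$ along all the other real half-branches at infinity. For large $c$, the section $(g,h-c)$ has exactly one real zero. This zero is nondegenerate and lies in $\Omega$. Apply Lemma 3.1. ∎

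**Proposition 3.3.** *The kernel of $\operatorname{cl}$ is $D$.*

*Proof.* Let $J$ be regular with $\operatorname{cl}(J,\omega)=0$. Working modulo $D$, we may assume that all points of $J$ are real. Lift $\omega$ to $f\in F$. Choose $R$ as in §2.4, so large that $Z(J)$ and the finitely many bounded components of $M_{\rm reg}$ lie in $|y|<R$.

Let $\Delta\subset M_R\cap M_{\rm reg}$ be a disjoint union of small closed balls around the points of $J$, containing no other zero of $f$. The only obstruction to extending $f|_\Delta$ over $M_R$ without new zeros lies in $H^d(M_R,\Delta;\mathbb Z(L))$. This group equals $H_L$, since $d\geq2$. The obstruction is $e(F_M)-\operatorname{cl}(J,\omega)=0$. So there is a continuous extension $\phi$ with no new zeros.

Let the $s_i$ generate $J^2F$. Since $\phi-f$ vanishes near $Z(J)$, we can write $\phi=f+\sum\phi_is_i$ with continuous functions $\phi_i$. Also $\sum|s_i|\le c|\phi|$ on $M_R$ for some $c$, because the zeros of $\phi$ are nondegenerate. By Stone–Weierstrass and Lemma 2.1, there are $a_i\in A$ with $|a_i-\phi_i|<1/c$ on $M_R$ such that $f'=f+\sum a_is_i$ is regular.

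The section $f'$ induces $\omega$ on $J$ and has no other zero in $M_R$. Its remaining zeros are complex or lie on unbounded components of $M_{\rm reg}$. The relation $z(f')=0$ and Lemma 3.2 give $(J,\omega)\in D$. ∎

We next determine $D$.

**Lemma 3.4.** *Let $g\in A^{d-1}$ be such that $C=Z(g)$ has dimension at most one and $C\cap X_{\rm sing}$ is finite. There is a homomorphism $\operatorname{Pic}C\to\mathrm E_0^d(A,L)$ sending $\mathcal O(Y)$ to the class of the ideal of $Y$, for each effective Cartier divisor $Y$ of $C$ supported in $X_{\rm reg}$. If $C(\mathbb R)=\emptyset$, the same holds with values in $\mathrm E^d(A,L)$.*

*Proof.* By Lemma 2.2(2), orientations play no role in either case. Since $C$ is affine, every line bundle on $C$ is $\mathcal O(Y)$ for such a $Y$ avoiding any given finite set.

If $\mathcal O(Y)\cong L^*|_C$, lift the defining section to $f_1\in L^*$. Then $Y=Z(f_1,g)$, so $Y$ has class zero. If $Y_1\sim Y_2$, choose $Y_3$ disjoint from both with $\mathcal O(Y_i+Y_3)\cong L^*|_C$. This shows that $Y_1$ and $Y_2$ have the same class. Additivity follows by choosing disjoint representatives. ∎

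If $f\in A^d$ is regular, then $Z(f)$ is a principal divisor on the curve defined by a general $g=(f_i+\lambda_if_1)_{i\ge2}$. So the identity on points of $X_{\rm reg}$ induces a homomorphism
$$\mathrm E_0^d(A)\to\mathrm E_0^d(A,L).\tag{3.1}$$

**Lemma 3.5.** *The group $D$ is divisible.*

*Proof.* Let $\mathfrak m\in X_{\rm reg}$ be complex, so that $A/\mathfrak m^2\cong\mathbb C[t_1,\dots,t_d]/(t)^2$. Choose $h\in A$ vanishing on $X_{\rm sing}$ with $h\equiv i+t_1$ modulo $\mathfrak m^2$. Choose $g_j\equiv t_j$ modulo $\mathfrak m^2$ for $2\le j\le d-1$. Then
$$C=Z(1+h^2,g_2,\dots,g_{d-1})\cong Z(h-i,g_2,\dots,g_{d-1})\subset X_{\mathbb C}.$$
For general choices, Lemma 2.1 shows that $C$ is a smooth complex affine curve. It contains $\mathfrak m$ and misses $X_{\rm sing}$. Its Picard group is divisible and is generated by points. By Lemma 3.4, the class of $\mathfrak m$ lies in a divisible subgroup of $D$. ∎

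**Proposition 3.6.** *The map $\kappa:D\to V$ is an isomorphism.*

*Proof.* By Theorem 2.3, every element of $V$ has the form $\xi+\bar\xi$ with $\xi\in\mathrm F^d\mathrm K_0(A_{\mathbb C})$. So $\kappa$ maps $\mathrm E^d(A,L)$ onto $V$. By Proposition 3.3, $V/\kappa(D)$ is finitely generated. It is also divisible, and hence zero.

Let $T=\ker(\kappa|_D)$. This group is divisible, because $D$ is divisible and $V$ is torsion free. It suffices to prove that $2(d-1)!\,T=0$.

Write $z\in T$ as $(J,\omega)$ with $J$ regular, and let $\pi:X_{\mathbb C}\to X$ be the projection. Since $z\in D$, Theorem 2.3 gives $[A/J]=\pi_*(2\xi)$ for some $\xi\in\mathrm F^d\mathrm K_0(A_{\mathbb C})$. Then $0=\kappa(z)=2(\xi+\bar\xi)$, so $\xi+\bar\xi=0$. Therefore $[A/J]=\pi_*(\xi+\bar\xi)=0$.

Take general lifts $a_i$ of a basis of $J/J^2$, and put $J'=(a_1,\dots,a_{d-1})+J^{(d-1)!}$. Lemma 3.4 gives $(J')=(d-1)!\,(J)$ in $\mathrm E_0^d(A)$. By Theorem 2.4, $J'$ is a quotient of a stably free module $P$ of rank $d$. Bass cancellation gives $P\cong A^{d+1}/Av$ for a unimodular row $v$, and we may take $(v_1,\dots,v_d)$ regular.

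For odd $d$, the row $(v_2,-v_1,\dots,v_{d+1},-v_d)$ maps $P$ onto $A$. For even $d$, the row $(v_2,-v_1,\dots,v_d,-v_{d-1},0)$ maps $P$ onto the ideal $(v_1,\dots,v_d)$. In both cases (E3) gives $(J')=0$ in $\mathrm E^d_0(A)$.

By (3.1) and Lemma 2.2(2), $(d-1)!\,z$ lies in the image of $1-\iota$. Applying $1+\iota$ gives $2(d-1)!\,z=0$. ∎

**Lemma 3.7.** *Sending a real point to its class, and a complex point to zero, defines a homomorphism $\mathrm{CH}_0(X)\to H^d(M,\mathbb Z/2)$.*

*Proof.* First let $f\in A^d$ have finite zero scheme contained in $X_{\rm reg}$. At a real zero, the local degree is congruent to the multiplicity modulo $2$. Indeed, a small general real perturbation splits the zero into simple zeros, and the non-real ones come in pairs. So the cycle $[Z(f)]$ maps to the mod $2$ Euler class of a trivial bundle, which is zero.

Now let $\varphi$ be an admissible rational function on a Cartier curve $C$. Components that miss $X_{\rm sing}$ can be treated separately, with their reduced structure. We may therefore assume that the ideal $I$ of $C$ has $d-1$ generators at each point of a finite set $S\supset C\cap X_{\rm sing}$ that meets every component.

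Choose a general $g\in I^{\oplus(d-1)}$ generating $I$ near $S$. Then $C'=Z(g)$ has dimension one and meets $X_{\rm sing}$ in a finite set. Let $\Sigma$ consist of this finite set and the generic points of $C'$. Since $C'=C$ near $S$, the semilocal ring $\mathcal O_{C',\Sigma}$ has $\mathcal O_{C,\Sigma\cap C}$ as a direct factor.

Extend $\varphi$ by $1$ on the other factor. Write the result as $a/b$, with $a,b\in A$ nonvanishing on $\Sigma$. As $C'$ is Cohen–Macaulay along $X_{\rm reg}$,
$$\operatorname{div}\varphi=[Z(g,a)]-[Z(g,b)].$$
The first paragraph applies to both terms. ∎

**Proof of Theorem 1.2.** By Propositions 3.3 and 3.6, $(\kappa,\operatorname{cl})$ is an isomorphism onto $V\oplus H_L$. It carries $\iota$ to $(1,-1)$. Lemma 2.2(2) gives
$$\mathrm E^d_0(A,L)\cong V\oplus H^d(M,\mathbb Z/2).$$
The image of a point under this isomorphism does not depend on $L$, so (3.1) is bijective. By §2.3 and Lemma 3.7, the isomorphism for $L=A$ factors through the surjection $\mathrm E^d_0(A)\to\mathrm{CH}_0(X)$. That surjection is therefore bijective. The statement about the kernel follows. ∎

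### 3.1. Consequences

**Proof of Corollary 1.3.** Necessity is clear. For the converse, take $L=\det P$ and compute $e(P)$ from a regular section of $P^*$. The Koszul complex gives
$$\kappa(e(P))=\sum_i(-1)^i[\wedge^iP_{\mathbb C}],$$
which vanishes if $P_{\mathbb C}$ has a free summand of rank one. The class $\operatorname{cl}(e(P))$ is the topological Euler class of $P_M^*\cong P_M$, which vanishes by the second hypothesis. Apply Theorem 1.2 and (E3). ∎

**Example 3.8.** Let $A\subset\mathbb R[y_1,y_2]$ consist of the polynomials whose restriction to the unit circle is invariant under rotation by $2\pi/k$. The polynomial ring is finite over $A$, so $A$ is an affine domain of dimension two. The space $M$ is the plane with its unit circle wrapped $k$ times around a circle. It retracts onto a circle with a disc attached by a map of degree $k$.

Hence the torsion subgroup of $\mathrm E^2(A)$ is $H=\mathbb Z/k$. For $k\ge3$ the map $\mathrm E^2(A)\to\mathrm{CH}_0(X)$ is not injective, although $M$ has no compact component. This cannot happen for smooth varieties.

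## 4. The group structure of $\mathrm{WMS}_{d+1}(A)$

A unimodular row gives a map $M\to\mathbb R^{d+1}\setminus0$. Pulling back the class dual to the ray $\mathbb R_{<0}e_{d+1}$ defines $\deg:W\to H$. For regular $f\in A^d$,
$$\deg[f,a]=\sum_{p\in Z(f)(\mathbb R),\ a(p)<0}\operatorname{cl}(p,f).\tag{4.1}$$
By (W1) and (W3), $\deg$ is a homomorphism.

For $S\subset Z(f)$, let $u_S\in A/(f)$ be $-1$ on $S$ and $1$ elsewhere. In the smooth case, the map in the next lemma is due to Das–Tikader–Zinna [DTZ1], [DTZ2].

**Lemma 4.1.** *There is a homomorphism $\delta:H\to W$ such that $\delta\big(\sum_{p\in S}\operatorname{cl}(p,f)\big)=[f,u_S]$ for all regular $f$ and all $S\subset Z(f)$. It is a section of $\deg$.*

*Proof.* Suppose that $J=(f)+J^2$ in a noetherian ring. By Nakayama's lemma there is $e$, unique modulo $f$, with $J=(f,e)$ and $e(1-e)\in(f)$. The row $(f,2e-1)$ is unimodular.

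We claim that over $A$ its class is unchanged if $f$ is replaced by $f'\equiv f\pmod{J^2}$. Let $B$ be a polynomial ring over the smooth algebra
$$\mathbb R[X_1,\dots,X_d,Y_1,\dots,Y_d,Z]\big/\big(\textstyle\sum X_iY_i-Z(1-Z)\big).$$
Put $\mathbf X=(X_1,\dots,X_d)$ and $\mathfrak J=(\mathbf X,Z)$. With enough polynomial variables, there is a map $B\to A$ sending $(\mathbf X,Z)$ to $(f,e)$, and a row $c$ with entries in $\mathfrak J^2$ mapping to $f'-f$. Apply the construction to $\mathfrak J[T]$ and $\mathbf X+Tc$. By (U3), the rows at $T=0$ and $T=1$ are elementarily equivalent over $B$. Mapping to $A$ proves the claim.

For regular $J$, every element of $\mathrm{SL}_d(A/J)$ lifts to $\mathrm E_d(A)$. So the class $[f,2e-1]$ depends only on the oriented pair $(J,\omega)$. For a regular lift $f$ it is $[f,u_{Z(J)}]$.

Let $S,S'\subset Z(f)$ be disjoint. Let $a$ take the values $-1$ on $S$, $2$ on $S'$, and $1/2$ on the rest of $Z(f)$. Modulo $f$ we have $a=u_S\alpha^2$ and $1-a=u_{S'}\beta^2$. Now (W1) and (W2) give
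$$[f,u_S]+[f,u_{S'}]=[f,u_{S\cup S'}].$$
Also $[f,-1]=0$. By Lemma 2.2 we obtain a homomorphism $\mathrm E^d(A)\to W$.

If $p$ is complex, then $u_{\{p\}}$ is a square, so (W2) gives $2[f,u_{\{p\}}]=[f,1]=0$. Thus the homomorphism kills $2D=D$. By Proposition 3.3 it factors through $H$. The resulting map is a section of $\deg$ by (4.1). ∎

**Proof of Theorem 1.4.** Put $W^+=\ker(\deg)$, so that $W=W^+\oplus\delta(H)$. For regular $f$ and a unit $a$ modulo $f$, write $a=u_S|a|$, where $S$ is the set of real zeros of $f$ at which $a<0$. Then $|a|$ is a square, and (W2) gives
$$[f,a]=\delta(\deg[f,a])+[f,|a|].$$
So the projection $\operatorname{pr}:W\to W^+$ sends $[f,a]$ to $[f,|a|]$.

The squares in $(A/(f))^\times$ form a product of copies of $\mathbb R_{>0}$ and $\mathbb C^\times$. On this divisible group, $b\mapsto[f,b]$ is a homomorphism by (W2). Hence $W^+$ is divisible.

The map $(\operatorname{pr},\deg\bmod2)$ is multiplicative in $a$ for regular $f$. The same follows for any two unimodular rows $(f,a)$ and $(f,b)$, since adding multiples of $ab$ makes $f$ regular. So this map is a Mennicke symbol, and the kernel of $W\to\mathrm{MS}_{d+1}(A)$ lies in $\delta(2H)$. Conversely, every Mennicke symbol kills $2[f,u_S]$, since $u_S^2=1$. ∎

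## 5. Stability for $\mathrm K_1$

The idea is to avoid homotopies over $A$. We factor a stably elementary matrix into terms that are each defined over a smooth ring, and apply (U3) there.

Put $n=d+1$ and $G(B)=\mathrm{SL}_n(B)/\mathrm E_n(B)$. Let $\Pi(B)\subset\mathrm{SL}_{n+1}(B)$ be the subgroup of matrices with last row $e_{n+1}$. Taking the upper left block gives a homomorphism $g\mapsto[g]$ from $\Pi(B)$ to $G(B)$.

A *frame* of a row $x$ is a matrix in $\mathrm{SL}_{n+1}(B)$ with last row $x$. For two frames of $x$, put $[\Sigma':\Sigma]=[\Sigma'\Sigma^{-1}]$. Call $x=(v,b)$ *good* if $v\in\mathrm{Um}_n(B)$. A good row has the frame
$$S(x)=\begin{pmatrix}I&c^t\\ v&b\end{pmatrix},\qquad vc^t=b-1.$$
Replacing $c$ by $c+z$ multiplies $S(x)$ on the left by an element of $\Pi(B)$ with block $I-z^tv$. By (U1), the choice of $c$ does not affect any bracket.

When $x$ and $xg$ are good, put $\gamma(x,g)=[S(x)g:S(xg)]$. Direct multiplication gives
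$$\gamma(x,gh)=\gamma(x,g)\gamma(xg,h),\qquad \gamma(x,g)=[g]\ \text{ for }g\in\Pi(B).\tag{5.1}$$

For $v\in\mathrm{Um}_n(B)$, choose $w$ with $vw^t=1$ and put
$$r(v)=\big[(I-2w^tv)\Theta\big]\in G(B),\qquad\Theta=\operatorname{diag}(1,\dots,1,-1).$$
For a second choice $w'$ we have $(I-2w'^tv)(I-2w^tv)=I+2(w'-w)^tv$. By (U1), $r(v)$ depends only on the elementary orbit of $v$. Also $r(e_n)=1$.

For regular $f\in A^d$ and units $a,b$ modulo $f$, let $\nu(f;a,b)\in H$ be the sum of $\operatorname{cl}(p,f)$ over the real zeros $p$ of $f$ with $a(p)<0$ and $b(p)<0$.

**Proposition 5.1.** *There is a homomorphism $\rho:H\to G(A)$ with $\rho(\deg v)=r(v)$. If $f$ is regular and $a$, $b$ and $a'=a+\lambda b$ are units modulo $f$, then*
$$\gamma\big((f,a,b),E_{n+1,n}(\lambda)\big)=\rho\big(\nu(f;a,b)-\nu(f;a',b)\big).$$

*Proof.* **Step 1: a smooth model.** Fix a regular $f$. The finite étale algebra $\bar A=A/(f)$ can be written as $\mathbb R[t]/(q)$ with $q$ separable. The algebra
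$$B=\mathbb R[t,X_1,\dots,X_d,Y_1,\dots,Y_d]\big/\big(\textstyle\sum X_iY_i-q(t)\big)$$
is smooth. There is a map $B\to A$ sending $\mathbf X$ to $f$ and $t$ to a lift of the generator of $\bar A$. Note that $B/(\mathbf X)=\bar A[Y_1,\dots,Y_d]$.

Each of $a,b,\lambda$ is the image of an expression $h(t)+\sum Z_iX_i$, with new variables $Z_i$. So the left side of the formula comes from $G(B[Z])$. By (U3) we may set all $Z_i=0$. Hence we may work over $B$, with $a,b,\lambda\in\mathbb R[t]$. In Steps 2–4 the letters $a,b$ and their variants denote polynomials in $t$ prime to $q$. Their values are taken on $Z(f)=\operatorname{Spec}\bar A$.

**Step 2: transport along paths.** Let $x(T)\in\mathrm{Um}_{n+1}(B[T])$ have good endpoints. By (U3) it has a frame $\Sigma(T)$, and
$$\tau(x)=[S(x(0)):\Sigma(0)]\,[\Sigma(1):S(x(1))]$$
is independent of that frame. If $x(T)$ is good over $B[T]$, then $\tau(x)=1$.

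A unimodular row over $B[T_1,T_2]$ with a good specialization also has a frame. Using this frame on every edge shows that the product of $\tau$ around a closed polygon with good vertices is $1$.

Let $\tau(a,a';b)$ be the value of $\tau$ on $(\mathbf X,a+T(a'-a),b)$. By linear interpolation, any path $(\mathbf X,a(T),b)$ with the same endpoints has the same value. The frame $S(x(0))E_{n+1,n}(\lambda T)$ shows that $\tau(a,a+\lambda b;b)$ is the element we must compute.

Write $r(a)=r(\mathbf X,a)$. We have three rules.

- **(a)** $\tau(a,a';b)\,\tau(a',a'';b)=\tau(a,a'';b)$.
- **(b)** $\tau(a,a';b)=\tau(a,a';b')$ if $b=b'$ at every point where $a\ne a'$.
- **(c)** $\tau(a,a';1)=1$ and $\tau(a,a';-1)=r(a)r(a')^{-1}$.

Rule (a) is the polygon rule for a triangle. For (b), consider $(\mathbf X,a+T_1(a'-a),b+T_2(b'-b))$. This row is unimodular, since over each point of $Z(f)$ one of its last two entries is a nonzero constant. The sides $T_1=0$ and $T_1=1$ are good, so the polygon rule applies. For (c), use the frames
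$$\begin{pmatrix}I&0\\v&1\end{pmatrix},\qquad\begin{pmatrix}\Theta&0\\v&-1\end{pmatrix}.$$
The brackets of $S(v,1)$ and $S(v,-1)$ with these frames are $1$ and $r(v)$ respectively.

The three rules also show that $\tau(a,a';b)$ depends only on residues modulo $q$.

**Step 3: factorial powers.** Let $m=n!$ and $\epsilon=\pm1$. We claim:

- **(d)** $\tau(a,a';\epsilon b^m)=\tau(a,a';\epsilon)$ and $\tau(\epsilon a^m,\epsilon a'^m;b)=1$.

Let $\psi$ replace the $j$-th entry of a row by $\epsilon$ times its $m$-th power, where $j=n+1$ or $j=n$. Apply (U2) to the generic unimodular row. This gives a polynomial matrix $\beta(x,z)$ that is a frame of $\psi(x)$ whenever $xz^t=1$.

For good $x$ over $B$, the element $k(x)=[S(\psi x):\beta(x,z)]$ is independent of $z$, by (U3) applied along the segment joining two choices. Therefore
$$\tau(\psi x)=k(x(0))\,k(x(1))^{-1}$$
for every unimodular path $x$ with good endpoints.

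Consider the closed polygon whose vertices have first entries $\mathbf X$ and last two entries $(a,b)$, $(a',b)$, $(a',1)$, $(a,1)$. Each edge is unimodular. By the last formula, the product of $\tau$ over the four $\psi$-images is $1$. The two edges with constant $n$-th entry have good images, so they contribute $1$. For $j=n+1$ this gives the first identity in (d). For $j=n$ it gives the second, by (c).

**Step 4: conclusion.** Define the support of $a$ to be the set of points where $a\ne1$. Suppose that $a_1$ and $a_2$ have disjoint supports. Let $b$ be $-1$ on the support of $a_1$ and $1$ elsewhere. Compute $\tau(a_1a_2,1;b)$ by (a), once through $a_2$ and once through $a_1$. By (b) and (c), the results are $r(a_1a_2)r(a_2)^{-1}$ and $r(a_1)$. Thus
$$r(a_1a_2)=r(a_1)r(a_2).\tag{5.2}$$

Next, $r(a)$ depends only on the signs of $a$ at the real points. By (5.2), it is enough to compare $a$ and $a'$ supported at one point $p$, where their values are $\epsilon\alpha^m$ and $\epsilon\alpha'^m$. Let $u$ be $1$ at $p$ and $\epsilon$ elsewhere. Rules (c) and (d) give $r(au)=r(a'u)$, and (5.2) gives $r(a)=r(a')$.

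The sets $\{a<0\}$ and $\{1-a<0\}$ are disjoint, with union $\{a(1-a)<0\}$. Mapping to $A$, we get $r(f,a)r(f,1-a)=r(f,a(1-a))$ and $r(f,|a|)=1$ for every regular $f$. By (W1) and (W3), $r:W\to G(A)$ is a homomorphism. It kills $W^+$, so it induces $\rho$ on $W/W^+=H$.

Finally, let $a''$ equal $a'$ at the real points where $b<0$, and equal $a$ at the other points. On the first set $-b$ is an $m$-th power, and on the second set $b$ is an $m$-th power. Rules (a)–(d) give
$$\tau(a,a';b)=\tau(a,a'';-1)\,\tau(a'',a';1)=r(a)r(a'')^{-1}.$$
By (4.1), the image of this element in $G(A)$ is $\rho(\nu(f;a,b)-\nu(f;a',b))$. ∎

We now define $\mathrm w$. A word $\omega$ of length $k$ in the generators of $\mathrm{St}_{n+1}(A)$ gives a map $M\times[0,k]\to\mathrm{SL}_{n+1}(\mathbb R)$, written $\omega(s)$, by turning on the parameters linearly one after another. Each Steinberg relation gives a loop that contracts when its parameters are scaled to zero. So the homotopy class of this path, relative to its ends, depends only on the element of $\mathrm{St}_{n+1}(A)$.

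Let $\widetilde\Pi$ be the preimage of $\Pi(A)$ in $\mathrm{St}_{n+1}(A)$. Let $\ell=\mathbb R_{<0}e_{n+1}\subset\mathbb R^{n+1}\setminus0$, co-oriented by the first $n$ coordinates. For $\omega\in\widetilde\Pi$, pull back the Thom class of $\ell$ along $e_{n+1}\omega(s)$. This defines
$$\mathrm w(\omega)\in H^n(M\times[0,k],M\times\{0,k\};\mathbb Z)=H.$$
Multiplying words concatenates these loops of rows, so $\mathrm w$ is a homomorphism.

**Proposition 5.2.** *The map $\mathrm w:\widetilde\Pi\to H$ is onto. If $\omega\in\widetilde\Pi$ has image $g\in\Pi(A)$, then $[g]=\rho(\mathrm w(\omega))$.*

*Proof.* In the situation of Proposition 5.1, the segment $(f,a+s\lambda b,b)$ meets $\ell$ exactly at the real zeros of $f$ where $b<0$ and the $n$-th entry changes sign. These crossings are transverse. The segment therefore contributes
$$\nu(f;a,b)-\nu(f;a',b)\tag{5.3}$$
to the pulled-back Thom class.

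Given $[f,a]$ with $f$ regular, elementary operations realize the loop
$$e_{n+1}\to(f,a,1)\to(f,a,-1)\to(f,1,-1)\to(f,1,1)\to e_{n+1}.$$
The middle step is $E_{n+1,n}(a-1)$. The other steps miss $\ell$, because each keeps fixed either a last entry $1$ or a unimodular first part. By (5.3), this word has $\mathrm w=\deg[f,a]$. Hence $\mathrm w$ is onto.

Now take any $\omega\in\widetilde\Pi$. For $j<n$ we have the Steinberg relation $E_{n+1,j}(\lambda)=[E_{n+1,n}(\lambda),E_{nj}(1)]$. So we may assume that every letter of $\omega$ either lies in $\Pi(A)$ or is some $E_{n+1,n}(\lambda)$.

Let $g_0=I,g_1,\dots,g_k=g$ be the partial products. Choose a general $x\in\mathbb R^{n+1}$ with positive last entry. The rows of $g_i$ generate $A^{n+1}$. By Lemma 2.1, each $xg_i$ therefore has the form $(f,a,b)$, with $f$ regular and $a,b$ units modulo $f$.

The segment from $e_{n+1}$ to $x$ misses $\ell$, and so does its translate by $g$, since $\ell g=\ell$. Hence $\mathrm w(\omega)$ can be computed from $x\omega(s)$. Letters in $\Pi(A)$ contribute nothing, because they keep the row good. The other letters contribute (5.3).

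On the other hand, (5.1) gives
$$[g]=\gamma(x,g)=\prod_{i=1}^k\gamma(xg_{i-1},g_{i-1}^{-1}g_i).$$
Elementary letters in $\Pi(A)$ contribute $1$. By Proposition 5.1, each other letter contributes the image of (5.3) under $\rho$. ∎

**Proof of Theorem 1.5.** By the stability theorems of Bass and Vaserstein [Va], the map $G(A)\to\mathrm{SK}_1(A)$ is onto, and its kernel consists of the classes $[g]$ with $g\in\Pi(A)\cap\mathrm E_{n+1}(A)$. By Proposition 5.2, this kernel is $\rho(H)$. The same proposition shows that $\rho\circ\mathrm w$ is trivial on $\mathrm K_2(n+1,A)$.

Suppose that $\rho(\xi)=1$, and write $\xi=\mathrm w(\omega)$. The image $g$ of $\omega$ satisfies $[g]=1$. So $g$ is also the image of a word $\omega'$ in letters $E_{ij}(\lambda)$ with $i\le n$. Such a word has $\mathrm w(\omega')=0$. Then $\omega\omega'^{-1}$ lies in $\mathrm K_2(n+1,A)$ and maps to $\xi$. ∎

**Corollary 5.3.** *The kernel $\mathcal N(A)$ of $G(A)\to\mathrm{SK}_1(A)$ is a finitely generated abelian group, and each of its elements has the form $r(v)$.*

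1. *If $d$ is even, then $2\mathcal N(A)=0$.*
2. *If $d$ is odd, then $2\ker\rho=0$. In particular, $\mathcal N(A)\cong H$ when $H$ has no $2$-torsion.*

*Proof.* The first assertion holds because $\mathcal N(A)=\rho(H)$. For even $d$ we have $\deg(-v)=-\deg v$, while $r(-v)=r(v)$. This proves (1).

For odd $d$, twice a generator of $H^n(S^n,\mathbb Z)$ is the Euler class of $TS^n$, which pulls back to zero on the frame bundle $\mathrm{SO}(n+1)$. For $\omega\in\mathrm K_2(n+1,A)$, the map $M\times S^1\to S^n$ that defines $\mathrm w(\omega)$ factors up to homotopy through $\mathrm{SO}(n+1)$. Hence $2\mathrm w(\omega)=0$, which proves (2). ∎

We end by showing that $M$ alone does not determine $\mathcal N(A)$.

**Example 5.4.** Let $A=\mathbb R[y_1,y_2,y_3]/(y_1^2+y_2^2+y_3^2-1)$, so that $M=S^2$ and $H=\mathbb Z$. The variety $X_{\mathbb C}$ is an affine line bundle over $\mathbb P^1_{\mathbb C}$. Thus $\mathrm K_2(A_{\mathbb C})\cong\mathrm K_2(\mathbb C)^2$ is divisible, and transfer gives $\operatorname{Hom}(\mathrm K_2(A),\mathbb Z)=0$.

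An element $\omega\in\mathrm K_2(4,A)$ gives a class in
$$\pi_1\operatorname{Map}(S^2,\mathrm{SO}(4))=\pi_1\mathrm{SO}(4)\oplus\pi_3\mathrm{SO}(4),$$
and $\mathrm w(\omega)$ is the image of its second component in $\pi_3(S^3)$. That component dies in $\pi_3\mathrm{SO}=\mathbb Z$, since the stable map factors through $\mathrm K_2(A)$. It is therefore a multiple of the clutching class of $TS^4$, whose image in $\pi_3(S^3)$ is $\pm2$. So $\mathrm w(\omega)$ is even. Theorem 1.5 and Corollary 5.3 give $\mathcal N(A)=\mathbb Z/2$, generated by the class of $\sigma=(I-2y^ty)\Theta$.

Since $\pi_2\mathrm{SL}_3(\mathbb R)=0$, the matrix $\sigma$ is a product of elementary matrices with continuous entries. Polynomial approximation gives $\varepsilon\in\mathrm E_3(A)$ with $\sigma\varepsilon$ uniformly close to $I$ on $M$. The product $s$ of the leading principal minors of $\sigma\varepsilon$ has no real zero, and Gaussian elimination gives $\sigma\in\mathrm E_3(A_s)$. Thus $\mathcal N(A_s)=0$, although $A_s$ and $A$ have the same real points.
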